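\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\myAA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[Positivity in wild rank 2 cluster algebras]
{Positivity in wild rank 2 cluster algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lee, Li and Zelevinsky proved that the indecomposable positive elements of a rank~2 cluster algebra form a basis precisely in the finite and affine types. We give a short proof of the failure in wild type. Their comparison of compatible pairs on Dyck paths is replaced by a one-line inequality between Laurent polynomials, after which a single coefficient remains to be computed.
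\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

This note gives a new proof of the main theorem of \cite{llz-tame}. Fix positive integers $b$ and $c$, and put $r_m=b$ for odd $m$ and $r_m=c$ for even $m$. Starting from independent variables $x_1$ and $x_2$, define the \emph{cluster variables} $x_m\in\QQ(x_1,x_2)$ by
\begin{equation}
\label{eq:exchange}
x_{m-1}x_{m+1}=x_m^{r_m}+1\qquad(m\in\ZZ).
\end{equation}
The ring they generate is the \emph{cluster algebra} $\myAA(b,c)$, and the pairs $\{x_m,x_{m+1}\}$ are its \emph{clusters}. By the Laurent phenomenon \cite{fz}, each element of $\myAA(b,c)$ expands in each cluster as a Laurent polynomial over $\ZZ$. We say that a monomial \emph{occurs} in the element if its coefficient in the expansion is non-zero.

\begin{definition}[\cite{sz}]
A non-zero element of $\myAA(b,c)$ is \emph{positive} if its expansion in every cluster has nonnegative coefficients. A positive element is \emph{indecomposable} if it is not a sum of two positive elements.
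\end{definition}

The algebra is called \emph{tame} if $bc\le4$, and \emph{wild} otherwise. Sherman and Zelevinsky \cite{sz} proved that in the tame case the indecomposable positive elements form a $\ZZ$-basis. Fock and Goncharov \cite{fg} conjectured the same for all cluster algebras, and Lee, Li and Zelevinsky showed that in rank~2 this never holds outside the tame case.

\begin{theorem}[\cite{llz-tame}]
\label{th:main}
The indecomposable positive elements of $\myAA(b,c)$ form a $\ZZ$-basis if and only if $bc\le4$.
\end{theorem}

As in \cite{llz-tame}, the ``if'' part is the result of \cite{sz} just quoted, and the ``only if'' part starts from the \emph{greedy basis} $\{x[a_1,a_2]:(a_1,a_2)\in\ZZ^2\}$ of \cite{llz-greedy}, recalled in Section~\ref{sec:greedy}. This basis consists of indecomposable positive elements, so it is enough to find a positive element with a negative coefficient in it.

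Shifting the indices by one interchanges $b$ and $c$. We therefore assume from now on that $bc>4$ and $b\ge c$. This leaves two cases, and we attach an integer $k$ to each:
\begin{equation}
\label{eq:k}
k=1\ \text{ if $c\ge2$ and $b\ge3$},\qquad
k=2\ \text{ if $c=1$ and $b\ge5$}.
\end{equation}
Let $\sigma$ be the involutive automorphism of $\myAA(b,c)$ with $\sigma(x_m)=x_{2-m}$, and set
\begin{equation}
\label{eq:zgN}
z=x[2,c],\qquad g=x[b+2,(k+1)c],\qquad N=x_1^2x_2^c\,z-1.
\end{equation}

\begin{theorem}
\label{th:explicit}
The element
\[
f=(g+zN)+\sigma(g+zN)-z
\]
is positive, and the coefficient of $z$ in its greedy expansion is $-1$.
\end{theorem}

The proof has two ingredients.
\begin{itemize}
\item In each cluster with $m\ge1$, the product $zN$ dominates all of $z$ except for one monomial $v$. This is the inequality \eqref{eq:domination}, which takes one line.
\item The monomial $v$ occurs in $g$. Its coefficient is the same in all clusters with $m\ge2$, and is read off from the definition of $g$.
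\end{itemize}
What both steps need is contained in the following key lemma.

\begin{lemma}
\label{lem:key}
For every $m\ge1$ there are Laurent monomials $u_1,u_2$ in $x_m,x_{m+1}$ such that $u_1$ occurs in $x_1$, $u_2$ occurs in $x_2$, and $v=u_1^{-2}u_2^{-c}$ occurs in both $z$ and $g$.
\end{lemma}

The plan of subtracting one greedy element from two others, and of using symmetry to move between clusters, comes from \cite{llz-tame}. For $c=1$, even the three greedy elements $g$, $\sigma(g)$, $z$ are the ones chosen there. That paper proves the positivity of a three-term combination by determining the supports of greedy elements and constructing an injection between sets of compatible pairs on two Dyck paths. The new point here is the correction term $zN$, which makes both steps unnecessary. We do not reprove the positivity of the three-term combination, and we use no result of \cite{llz-tame}.

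The change of variables in Section~\ref{sec:leading} is the familiar splitting of a mutation into a monomial map and a wall-crossing \cite{fg,ghkk}. Our choice of $z$ and $g$ was guided by the description of greedy elements by broken lines \cite{cgmmrsw}, and by Mandel's theorem \cite{mandel} that theta functions are exactly the indecomposable positive elements once the clusters are enlarged to the scattering atlas. None of this theory enters the proof.

\section{Greedy elements and one coefficient}
\label{sec:greedy}

In this section we state what we use from \cite{llz-greedy} and carry out the only computation of the proof. For $(a_1,a_2)\in\ZZ^2$, the \emph{greedy element} is
\begin{equation}
\label{eq:pointed}
x[a_1,a_2]=x_1^{-a_1}x_2^{-a_2}\sum_{p,q\ge0}e(p,q)\,x_1^{bp}x_2^{cq},
\end{equation}
where $e(0,0)=1$ and, for $(p,q)\ne(0,0)$,
\begin{equation}
\label{eq:recurrence}
\begin{aligned}
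e(p,q)=\max\Bigg(&\sum_{\ell=1}^p(-1)^{\ell-1}e(p-\ell,q)\binom{a_2-cq+\ell-1}{\ell},\\
&\sum_{\ell=1}^q(-1)^{\ell-1}e(p,q-\ell)\binom{a_1-bp+\ell-1}{\ell}\Bigg).
\end{aligned}
\end{equation}
Here $\binom{n}{\ell}=0$ unless $0\le\ell\le n$.

\begin{theorem}[{\cite[Theorem 1.7 and Proposition 1.8]{llz-greedy}}]
\label{th:greedy}
The greedy elements are indecomposable positive elements of $\myAA(b,c)$. They form a $\ZZ$-basis, which contains the cluster variables. The automorphism $\sigma$ permutes this basis, with $\sigma(x[a_1,a_2])=x[a_1,c\max(a_1,0)-a_2]$.
\end{theorem}

In particular, $\sigma(z)=z$. By \eqref{eq:pointed}, $N$ is a polynomial in $x_1,x_2$ with nonnegative coefficients and no constant term. Since $x_1$ and $x_2$ are positive, $N$ has nonnegative coefficients in every cluster.

Write $C_p(Y)=\sum_q e(p,q)Y^q$. If $a_1>0$, then
\begin{equation}
\label{eq:C0}
C_0(Y)=(1+Y)^{a_1}.
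\end{equation}
Indeed, for $p=0$ the first sum in \eqref{eq:recurrence} is empty, and the nonnegative numbers $\binom{a_1}{q}$ satisfy the recurrence given by the second sum because $(1+Y)^{a_1}(1+Y)^{-a_1}=1$.

\begin{lemma}
\label{lem:h}
For the greedy element $g$ we have $e(1,k)>0$, and the coefficient $h$ of $Y^k$ in $(1+Y)^{-2}C_1(Y)$ is positive.
\end{lemma}

\begin{proof}
For $0\le q\le k$, formulas \eqref{eq:recurrence} and \eqref{eq:C0} give
\[
e(1,q)=\max\Bigg((k+1-q)c\binom{b+2}{q},\ \sum_{\ell=1}^q(-1)^{\ell-1}(\ell+1)\,e(1,q-\ell)\Bigg)>0.
\]
If $k=1$, then $e(1,0)=2c$ and $e(1,1)=\max(c(b+2),4c)=c(b+2)$. Hence
\[
h=e(1,1)-2e(1,0)=c(b-2).
\]
If $k=2$, then $e(1,0)=3$, $e(1,1)=\max(2b+4,6)=2b+4$, and $e(1,2)\ge\binom{b+2}{2}$. Hence
\[
h=e(1,2)-2e(1,1)+3e(1,0)\ge\binom{b+2}{2}-4b+1=\frac{(b-1)(b-4)}{2}.
\]
In both cases $h>0$ by \eqref{eq:k}.
\end{proof}

This is the step that needs wildness: the two final expressions vanish in the affine cases $(b,c)=(2,2)$ and $(4,1)$ respectively.

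\section{Leading terms and their stability}
\label{sec:leading}

In this section we write the expansions in all clusters with $m\ge2$ in one pair of variables $s,t$, and compare them. Define Laurent monomials $y_m$ by
\[
y_2=s,\qquad y_3=t,\qquad y_{m-1}y_{m+1}=y_m^{r_m}\quad(m\ge3).
\]
Each pair $y_m,y_{m+1}$ freely generates the group of Laurent monomials in $s,t$. For $x\in\myAA(b,c)$ and $m\ge2$, let $E_m(x)\in\ZZ[s^{\pm1},t^{\pm1}]$ be the expansion of $x$ in $\{x_m,x_{m+1}\}$, with $x_m,x_{m+1}$ renamed as $y_m,y_{m+1}$. This only relabels the monomials, and it respects their products. By \emph{degree} we always mean the degree in $t$.

\begin{lemma}
\label{lem:stability}
Let $m\ge3$ and $x\in\myAA(b,c)$.
\begin{enumerate}
\item The degree of $y_m^{r_m}$ is at least $b$, and it exceeds $b$ if $m\ge5$.
\item Every monomial of $E_m(x)-E_{m-1}(x)$ has the form $u\,y_m^{-\ell r_m}$, where $\ell\ge1$ and $u$ occurs in $E_{m-1}(x)$.
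\end{enumerate}
Consequently, the part of top degree in $E_m(x)$ is the same for all $m\ge2$.
\end{lemma}

\begin{proof}
(1) The degrees $d_m$ of the $y_m$ begin with $d_2=0$, $d_3=1$, $d_4=b$, $d_5=bc-1$. From $d_{m-1}+d_{m+1}=r_md_m$ we obtain
\[
d_{m+2}-d_m=(d_m-d_{m-2})+(bc-4)d_m\qquad(m\ge4).
\]
Thus $d_2<d_4<\cdots$ and $d_3<d_5<\cdots$. The claim follows, since $r_3d_3=b$ and $r_4d_4=bc$.

(2) By \eqref{eq:exchange}, the passage from $E_{m-1}$ to $E_m$ fixes $y_m$ and replaces $y_{m-1}$ by
\[
(y_m^{r_m}+1)/y_{m+1}=y_{m-1}(1+y_m^{-r_m}).
\]
It therefore multiplies each monomial by an integer power of $1+y_m^{-r_m}$. Now expand these powers by the binomial series in the ring $\ZZ[s^{\pm1}]((t^{-1}))$, which is legitimate by (1).
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

In this section we prove the key lemma, and deduce Theorems~\ref{th:explicit} and~\ref{th:main} from it.

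\begin{proof}[Proof of Lemma~\ref{lem:key}]
For $m=1$ take $u_1=x_1$ and $u_2=x_2$. Then $v=x_1^{-2}x_2^{-c}$ has coefficient $1$ in $z$ and coefficient $e(1,k)>0$ in $g$.

For $m\ge2$ take, in the notation of Section~\ref{sec:leading},
\[
u_1=t^{-1},\qquad u_2=s,\qquad v=t^2s^{-c}.
\]
We have $E_2(x_1)=(1+s^c)t^{-1}$ and $E_2(x_2)=s$, so \eqref{eq:pointed} becomes
\begin{equation}
\label{eq:E2}
E_2(x[a_1,a_2])=\sum_{p\ge0}t^{a_1-bp}s^{-a_2}(1+s^c)^{bp-a_1}C_p(s^c).
\end{equation}
By \eqref{eq:C0}, the part of top degree in $E_2(z)$ is $v$. Hence, by Lemma~\ref{lem:stability}, the monomials $u_1,u_2,v$ occur in $E_m(x_1),E_m(x_2),E_m(z)$ respectively, for all $m\ge2$.

It remains to treat $g$. Put $w=t^{b+2}s^{-(k+1)c}$. We claim that for all $m\ge2$,
\begin{equation}
\label{eq:g}
E_m(g)=w+hv+(\text{terms of degree at most $2$, other than $v$}).
\end{equation}
For $m=2$ this follows from \eqref{eq:E2}, \eqref{eq:C0} and the definition of $h$. Let $m\ge3$, and assume \eqref{eq:g} for $m-1$. By Lemma~\ref{lem:stability}, each monomial $u\,y_m^{-\ell r_m}$ of $E_m(g)-E_{m-1}(g)$ has degree at most $2$. It can have degree $2$ only if $u=w$, $\ell=1$ and $m\in\{3,4\}$. So it can equal $v$ only if
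\[
w/v=t^bs^{-kc}\quad\text{is equal to}\quad y_3^b=t^b\quad\text{or to}\quad y_4^c=t^{bc}s^{-c}.
\]
These would require $k=0$ and $k=c=1$ respectively, and \eqref{eq:k} excludes both. This proves \eqref{eq:g}. Since $h>0$ by Lemma~\ref{lem:h}, the monomial $v$ occurs in $E_m(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
Fix $m\ge1$, and let $\le$ denote coefficientwise comparison in the cluster $\{x_m,x_{m+1}\}$. The elements $x_1,x_2,z,g$ are positive and have integer coefficients, so Lemma~\ref{lem:key} gives
\[
v^{-1}=u_1^2u_2^c\le x_1^2x_2^c,\qquad v\le z,\qquad v\le g.
\]
Multiplying the first inequality by $vz$, and then using the other two and $N\ge0$, we get
\begin{equation}
\label{eq:domination}
z\ \le\ v\,x_1^2x_2^c\,z\ =\ v+vN\ \le\ g+zN.
\end{equation}
The element $\sigma(g+zN)$ is positive, because $g+zN$ is positive and $\sigma$ permutes the clusters. Hence $f$ has nonnegative coefficients in $\{x_m,x_{m+1}\}$ for all $m\ge1$. Moreover $\sigma(f)=f$, and $\sigma$ exchanges the clusters with $m\ge1$ and those with $m\le0$. So $f$ has nonnegative coefficients in every cluster.

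Next, $z$ does not appear in the greedy expansion of $zN$. Suppose that it does. Among the $x[a_1,a_2]$ in this expansion with $a_1\ge2$ and $a_2\ge c$, choose one with $a_1+a_2$ maximal. By \eqref{eq:pointed}, the monomial $x_1^{-a_1}x_2^{-a_2}$ occurs in no other term of the expansion, so it occurs in $zN$. This is impossible: $N$ has no constant term, so in each monomial of $zN=x_1^{-2}x_2^{-c}(N+N^2)$ the exponent of $x_1$ exceeds $-2$ or the exponent of $x_2$ exceeds $-c$.

Since $g\ne z$, the coefficient of $z$ in $g+zN$ is $0$. The same holds for $\sigma(g+zN)$, because $\sigma$ permutes the greedy basis and fixes $z$. Thus the coefficient of $z$ in $f$ is $-1$. In particular $f\ne0$, so $f$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The case $bc\le4$ is proved in \cite{sz}. Let $bc>4$. Every positive element is a sum of indecomposable ones, by induction on the sum of its coefficients in $\{x_1,x_2\}$. Write $f$ as such a sum. By Theorem~\ref{th:explicit}, this expression differs from the greedy expansion of $f$, which by Theorem~\ref{th:greedy} is also an integer combination of indecomposable positive elements. Hence the indecomposable positive elements are linearly dependent, and do not form a basis.
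\end{proof}

\end{document}
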